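\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\title{Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\AC}{\mathbf{AdjCat}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PP}{\mathscr P}
\newcommand{\V}{\mathscr V}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{predefinition}[theorem]{Definition}
\newenvironment{definition}{\begin{predefinition}\rm}{\end{predefinition}}
\newcommand{\proof}{\noindent{\sc Proof: }}
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}
\maketitle

\begin{abstract}
A theory of higher categories usually has few symmetries: one can reverse the cells in any chosen dimensions, and that is all. When the morphisms have adjoints, one expects to be able to rotate them as well.

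We prove that the automorphism group of the $\infty$-category of $(\infty,2)$-categories with adjoints is $O(2)$. This is the two-dimensional case of the conjecture that the group in dimension $n$ is $PL(n)$. More generally, for $1\le k<n$, the $(\infty,n)$-categories whose $k$-cells have adjoints have automorphism group $O(1)^{k-1}\times O(2)\times O(1)^{n-k-1}$. The main new ingredient is a way of treating adjunctions as isomorphisms in an auxiliary category, which lets us adjoin adjoints explicitly.

We give applications to pivotal bicategories, where the homotopy fixed points turn out to be icons, and to rigid monoidal higher categories.
\end{abstract}

\section{Introduction}

Every category has an opposite, and To\"en showed that the theory of $\infty$-categories has no other symmetry \cite{Toen}. In an $(\infty,n)$-category one can reverse the cells in any set of dimensions. Barwick and Schommer-Pries showed that the resulting group $O(1)^n$ is the whole automorphism group of the $\infty$-category $\Cat_n$ of $(\infty,n)$-categories \cite{BSP}.

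Adjoints change the picture. A bicategory in which every 1-cell has both adjoints carries a homomorphism sending $f$ to its double right adjoint $f^{RR}$. In string diagrams, this turns each 2-cell through a full circle. It does nothing to the objects, so its natural home is Lack's 2-category of bicategories and icons \cite{Icons}, in which a bicategory is treated as a monoidal category with several objects. An invertible icon from the identity to this homomorphism is a pivotal structure.

The diagrams suggest that an orthogonal group acts on the whole theory. We shall show that it does, coherently and in every dimension, and that nothing else acts. For $1\le k<n$, let $\AC_n^k$ be the full subcategory of $\Cat_n$ on the objects in which every $k$-cell has a left and a right adjoint. Our main result, Theorem~\ref{thm:main}, is an equivalence of groups
$$\Aut(\AC_n^k)\simeq O(1)^{k-1}\times O(2)\times O(1)^{n-k-1}.$$
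Here is how it relates to earlier work.

\paragraph{It settles the first case of a conjecture in which adjoints occur.}
In connection with the cobordism hypothesis, Lurie predicted that $O(n)$ acts on the $(\infty,n)$-categories with adjoints in all dimensions below $n$ \cite[Section~4.4]{LurieTFT}. The authors of \cite{Dagger} conjecture that the full automorphism group is $PL(n)$, and use this to formulate higher pivotal and dagger structures. For $n=1$ no adjoints are required, and the statement is To\"en's theorem. Since $PL(2)\simeq O(2)$, our theorem proves it for $n=2$. A coherent passage from left to right adjoints is available from the calculus of mates (see \cite{HHLN}), but this supplies only paths in the automorphism group. We know of no earlier determination of the group. For $n\ge3$, with adjoints in all dimensions at once, we do not prove the conjecture.

\paragraph{It rests on a description of free adjoints.}
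Free 2-categories with adjoints are described by planar diagrams with winding numbers \cite{JS,PL}; see also \cite{KL,DPP}. We show that on a linear graph of categories the same description remains correct among $(\infty,n)$-categories, so that no higher homotopy is created. Our starting point is the theorem of Riehl and Verity for a single adjunction \cite{RV}. The free rigid monoidal $\infty$-category on one object is described in \cite{AF}, and a zigzag model for adjoining right adjoints to an $\infty$-category is studied in \cite{RR}. We need to allow non-invertible higher cells among the generators, and adjoints on both sides. We do this by labelling strands with the morphisms of a category, and then resolving that category.

\paragraph{It explains why pivotal structures are icons.}
Once the circle acts, one can ask for its homotopy fixed points. For a bicategory with a fixed set of objects these are exactly the pivotal structures, with no further axiom. In higher dimensions, where no finite list of axioms is to hand, the fixed points provide the definition.

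\section{Higher-categorical preliminaries}

We compose 1-cells in diagrammatic order, so an adjunction $f\dashv f^R$ has unit $1\to ff^R$ and counit $f^Rf\to1$. String diagrams are read from top to bottom. The terminal object is written $1$.

We use the following standard facts about $\Cat_n$ \cite{Rezk,BSP,GH}. A strict $n$-category is {\em gaunt} if its only invertible cells are identities. The gaunt $n$-categories form the full subcategory of 0-truncated objects of $\Cat_n$, so a diagram of them commutes coherently as soon as it commutes. Any strict $n$-category determines an object of $\Cat_n$, and a parallel pair of its cells has a filler there just when it has one strictly.

For $(\infty,n-1)$-categories $A_1,\dots,A_m$, let $[m](A_1,\dots,A_m)$ have objects $0,\dots,m$, with hom $A_{i+1}\times\dots\times A_j$ from $i$ to $j\geq i$, and the other homs empty. It is free on the linear graph with edges $A_i$. We put $\Sigma A=[1](A)$. Iterating this construction from $1$ gives the category $\Theta_n$. We write $C_d=\Sigma^d1$ for the $d$-cell and $\partial C_d=\Sigma^d\emptyset$ for its boundary. Each object of $\Theta_n$ is the colimit of its generating cells, and $\Cat_n$ is a reflective localization of the presheaves of spaces on $\Theta_n$. An object of $\Theta_d$ has at most one $d$-cell with a given boundary.

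We shall need two models. First, $\Cat_2$ is presented by categories enriched in simplicial sets with the Joyal model structure \cite{LurieG}. Second, $\Cat_n$ is the $\infty$-category of $n$-fold complete Segal spaces. Fixing the last $n-2$ indices $\tau$ of such an object $C$ gives a 2-fold complete Segal space $C_\tau$ \cite[Lemma~2.8]{JFS}. It has the same objects and 1-cells as $C$, and its 2-cells are the $\tau$-shaped diagrams in the homs between 1-cells. This gives a fully faithful functor
\begin{equation}\label{eq:slices}
\Cat_n\longrightarrow\mathrm{Fun}\big((\Delta^{n-2})^{\mathrm{op}},\Cat_2\big).
\end{equation}

Let $\Adj$ be the strict 2-category freely generated by an adjunction \cite{SS}. It is gaunt.

\begin{theorem}[Riehl--Verity \cite{RV}]\label{thm:RV}
For $C\in\Cat_2$, restriction to the left adjoint identifies $\Map(\Adj,C)$ with the union of those components of $\Map([1],C)$ which consist of 1-cells having a right adjoint. The same holds with left and right exchanged.
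\end{theorem}

Thus $\AC_n^k$ is the localization of $\Cat_n$ at the two maps $\Sigma^{k-1}[1]\to\Sigma^{k-1}\Adj$. We write $L$ for the reflection. Colimit-preserving functors out of $\AC_n^k$ embed fully faithfully, by restriction along $L$, in the functors out of $\Theta_n$. Until the end of Section~\ref{sect:rigidity} we take $k=1$ and $n\geq2$, and write $\AC_n$ for $\AC_n^1$.

Finally we need one fact about string diagrams. Suppose given a graph, and some generating 2-cells between its paths. A {\em step} is a generator whiskered on both sides by paths, and a {\em movie} is a composable sequence of steps. If, in two consecutive steps, the input of the second lies to the right of the output of the first, then the steps can be performed in the opposite order. Making this change is a {\em right exchange}. Two movies are {\em equivalent} if they are connected by right exchanges and their inverses.

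\begin{theorem}[Delpeuch--Vicary \cite{DV}]\label{thm:DV}
Suppose that every vertex in the string diagram of a movie is connected by strands to the top or bottom boundary. Then no infinite sequence of right exchanges starts at that movie.
\end{theorem}

\section{The construction}

By Theorem~\ref{thm:RV}, adjoints are adjoined by gluing on copies of $\Adj$. There are two obstacles to computing the result.

\subsection*{First problem}
Colimits in $\Cat_2$ are not computed strictly, even when they only attach free cells. Attaching a single 2-cell from an identity 1-cell to itself already produces all the braid groups.

\subsection*{Second problem}
The 2-category $\Adj$ is not free. Its triangle identities bring with them an infinite tower of coherence conditions, which must be carried through the gluing.

\subsection*{Solution}
Winding numbers rule out closed strands, and this will deal with the first problem. For the second, we regard the triangle identities as saying that the unit and counit are inverse morphisms in a category, whose composition is concatenation along a strand.

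Fix $m\ge0$ and a set of {\em colours}, each having a {\em type} in $\{1,\dots,m\}$. A {\em letter} $a^j$ consists of a colour $a$ and a {\em level} $j\in\Z$. If $a$ has type $i$, we regard $a^j$ as an arrow $i-1\to i$ when $j$ is even, and as an arrow $i\to i-1$ when $j$ is odd. For a set $X$ of letters, let $Q_X$ be the free category on these arrows, with objects $0,\dots,m$. Its morphisms are called {\em words}.

Write parallel words $s$ and $t$ along the top and bottom of a square. A {\em matching} from $s$ to $t$ is an isotopy class of systems of disjoint arcs which pair off the letters. Paired letters must have the same type, and each arc must be of one of three kinds:
\begin{itemize}
\item a {\em through arc}, joining top to bottom, whose ends have the same level;
\item a {\em unit arc}, with both ends on the bottom, of levels $j$ and $j+1$ from left to right;
\item a {\em counit arc}, with both ends on the top, of levels $j+1$ and $j$ from left to right.
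\end{itemize}
Orient the arcs downwards at even letters and upwards at odd ones. The three conditions then say the same thing: the increase in level from the tail of an arc to its head is its net number of clockwise half-turns.

This property is additive when matchings are stacked. By Hopf's theorem on turning tangents, a simple closed curve makes $\pm2$ half-turns, so stacking never creates a closed loop. By the same theorem, the turning of a simple arc is determined by the positions of its ends. So stacking two matchings gives a matching.

\begin{definition}
Let $\PP$ be a category whose set of objects is $X$. The strict 2-category $D(\PP)$ has underlying category $Q_X$. A 2-cell is a matching in which each arc is labelled by a morphism of $\PP$ from its tail to its head. Horizontal composition is juxtaposition. Vertical composition is stacking, with labels composed along the arcs.
\end{definition}

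An invertible 2-cell can have only through arcs, with invertible labels. So $D(\PP)$ is gaunt whenever $\PP$ has no non-identity isomorphisms between letters of the same level.

Call an arrow between letters {\em short} if the letters have the same type and their levels differ by at most $1$. Each short morphism of $\PP$ is the label of exactly one 2-cell consisting of a single arc.

\begin{proposition}\label{prop:free}
Let $\PP$ be the free category on a graph $\Gamma$ of short arrows. Then $D(\PP)$ is obtained from $Q_X$ by freely attaching, in $\Cat_2$, the one-arc 2-cells labelled by the edges of $\Gamma$.
\end{proposition}

\proof
Call these 2-cells generators, and let $F$ be the result of attaching them. The comparison $F\to D(\PP)$ is surjective on objects and 1-cells. We must show that it is an equivalence on the space of 2-cells between any two words.

{\em The space of 2-cells.} Compute $F$ as a strict pushout of simplicially enriched categories, attaching a copy of $\Delta^1$ for each generator. A {\em layer} is a formal horizontal composite $w_0\alpha_1w_1\cdots\alpha_rw_r$ of words $w_i$ and $r\geq1$ generators $\alpha_i$. The hom simplicial sets of $F$ have the words as vertices, and are built from one cube $(\Delta^1)^r$ for each layer. The faces of a cube are found by replacing generators with their sources or targets.

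Mapping spaces in these simplicial sets are computed by the colimit-preserving functor $\mathfrak C$ to simplicial categories \cite{HTT}. The values of $\mathfrak C$ on a cube and on its boundary differ only in the mapping space between the extreme vertices. For the cube this is the nerve of the poset of ordered partitions of $\{1,\dots,r\}$, which is a permutohedron. For the boundary of the cube it is the boundary of the permutohedron. Hence the space of 2-cells from $s$ to $t$ is a CW complex with one cell for each composable sequence of layers from $s$ to $t$, and that cell is a product of permutohedra. (This is the complex used for directed path spaces in \cite{Ziem}.) Its vertices are the movies, and its edges are the right exchanges.

{\em Its components are contractible.} We use a collapsing argument in the manner of \cite{Brown}. Each cell has an initial vertex, in which every layer is performed from left to right. Its other vertices are reached from this one by right exchanges. Conversely, if right exchanges apply at several consecutive positions of a movie $w$, the steps involved form a unique layer. So the cells with initial vertex $w$ correspond to the sets of positions at which a right exchange applies to $w$. They are the faces containing $w$ of a single cell $P_w$.

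No movie has a closed strand, so Theorem~\ref{thm:DV} applies. A component contains finitely many movies, and we may list them so that right exchanges always lead to earlier ones. Build the component in this order, adding each $w$ together with the cells of which it is the initial vertex. If $P_w$ has positive dimension, we are attaching it along the union of its faces not containing $w$. That union is a deformation retract of $P_w$, so the homotopy type is unchanged. Otherwise we are adding an isolated point. Thus the component is homotopy equivalent to a discrete set, and so is contractible.

{\em Its components are the labelled matchings.} We show that each 2-cell $\gamma$ of $D(\PP)$ is the composite of a movie, unique up to equivalence. We use induction on the total length of the labels, for all $\Gamma$ at once.

Suppose that some label has length at least $2$. Its total change of level is $-1$, $0$ or $1$. So it contains consecutive edges $e,e'$ which do not both raise the level and do not both lower it. Their composite is short, and its one-arc 2-cell is the composite of an evident two-step movie. Adjoin a new edge to $\Gamma$ standing for this composite, and let $\gamma'$ be obtained by using it in place of this occurrence of $e,e'$. Substitution turns movies for $\gamma'$ into movies for $\gamma$, and preserves equivalence. By induction it is enough to show that every movie for $\gamma$ is equivalent to one obtained in this way.

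In such a movie, let $\alpha$ be the earlier and $\beta$ the later of the two steps in question, and consider the strand joining them. They do not turn in the same direction. So, up to reflection, this strand is the rightmost output of $\alpha$ and the leftmost input of $\beta$. Each intervening step lies to its left or to its right. Steps on opposite sides can be exchanged with each other, those on the right can be exchanged with $\alpha$, and those on the left with $\beta$. Move the right-hand steps before $\alpha$ and the left-hand steps after $\beta$. Then $\alpha$ and $\beta$ form the required two-step movie.

It remains to treat the case where all labels have length at most $1$. If there is a counit arc, choose an innermost one. Its ends are adjacent, and in any movie for $\gamma$ no step takes place between its two strands. So its generator can be exchanged to the front. The same is true of a generator on a through arc. If there are only unit generators, an innermost one can be exchanged to the end. In each case we remove the chosen generator and apply the inductive hypothesis, which gives both existence and uniqueness. With no generators there is only the empty movie.
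\endproof

\section{Adjunctions as isomorphisms}

Let $A=(A_1,\dots,A_m)$ be a list of gaunt categories, and take the objects of $A_i$ as the colours of type $i$. Let $A^\Z$ be the category whose objects are all the letters. Its morphisms $a^j\to b^l$ are the morphisms $a\to b$ in $A_i$ when $a$ and $b$ both have type $i$, and there are none between different types. Put $R(A)=D(A^\Z)$. The canonical isomorphisms between $a^j$ and $a^{j+1}$ label the unit and counit of an adjunction $a^j\dashv a^{j+1}$. Thus $R(A)$ is a gaunt 2-category with adjoints.

The same definition makes sense when the $A_i$ are gaunt $(n-1)$-categories. The hom $(n-2)$-category between two words is then
$$R(A)(s,t)=\coprod_{\text{matchings}}\ \prod_{\text{arcs}}A_i(\text{colour of tail},\text{colour of head}),$$
where $i$ is the type of the arc. This gives a gaunt $n$-category in $\AC_n$. There are no unit or counit arcs between words of level $0$. So these words span a copy of $[m](A)$, whose inclusion is locally fully faithful.

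\begin{theorem}\label{thm:free}
The inclusion $[m](A)\to R(A)$ exhibits $R(A)$ as the reflection $L[m](A)$.
\end{theorem}

\proof
Suppose first that $n=2$. By a {\em resolution} of $\PP$ we mean a simplicial category $\PP_\bullet\to\PP$ with the same objects, free in each degree on a graph of short arrows, whose augmentation is a weak equivalence on homs. Each set of 2-cells of $D(\PP)$ is a sum of finite products of homs of $\PP$, and so is each term of its double nerve. Geometric realization preserves sums and finite products. Hence, if $D(\PP)$ is gaunt, it is the colimit in $\Cat_2$ of $D(\PP_\bullet)$.

Consider the following subcategories of $A^\Z$, which we call {\em pieces}. One is the copy of $\coprod_iA_i$ at level $0$. The others are the free-standing isomorphisms between $a^j$ and $a^{j+1}$, one for each letter $a^j$. Every morphism of a piece is short. So the standard simplicial resolution of a piece by free categories is a resolution in our sense, and it is cofibrant in the model structure on simplicial categories \cite{Bergner}.

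Glue these resolutions along their objects, obtaining $\PP_\bullet\to A^\Z$. We can build $\PP_\bullet$ from the resolution of $\coprod_i A_i$ by attaching the resolved isomorphisms one at a time, each along one of its two objects. Each attachment is a trivial cofibration. Since $\coprod_iA_i\to A^\Z$ is an equivalence, $\PP_\bullet$ is a resolution of $A^\Z$.

Let $X$ be the set of all letters. In each degree, $\PP_\bullet$ is free on the union of the graphs generating the resolved pieces. By Proposition~\ref{prop:free}, its image under $D$ is obtained from $Q_X$ by gluing on the images of those pieces, each along its own category of words.Now pass to the colimit over the degrees. The value of $D$ on the first piece is $[m](A)$. Its value on each other piece is the usual string-diagram presentation of $\Adj$, together with some isolated objects. Therefore a map $R(A)\to C$ amounts to:
\begin{itemize}
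\item a map $[m](A)\to C$;
\item a 1-cell of $C$, with the appropriate ends, for each letter of non-zero level;
\item for each $a^j$, a map $\Adj\to C$ with the images of $a^j$ and $a^{j+1}$ as its left and right adjoints.
\end{itemize}
Suppose that $C$ has adjoints. Working outwards from level $0$, Theorem~\ref{thm:RV} shows that the last two items form a contractible space of choices. This proves the case $n=2$.

For general $n$ we use \eqref{eq:slices}. Let $A_\tau$ be the list of categories with the same objects as the $A_i$, and with the $\tau$-shaped diagrams in their homs as morphisms. The shapes $\tau$ are connected, so $R(A)_\tau=R(A_\tau)$ and $[m](A)_\tau=[m](A_\tau)$. If $C\in\AC_n$, then each $C_\sigma$ has adjoints, since the degeneracy $C_{(0,\dots,0)}\to C_\sigma$ is surjective on 1-cells. Thus
$$\Map(R(A)_\tau,C_\sigma)\longrightarrow\Map([m](A)_\tau,C_\sigma)$$
is an equivalence for all $\tau$ and $\sigma$. Taking ends gives the result.
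\endproof

In particular, $L\theta$ is gaunt for every $\theta\in\Theta_n$, and its 1-cells are words.

We fix some notation for the cells. Write $f$ for the generating 1-cell of $[1]$. For $d\geq2$, write $f,g$ for the two generating 1-cells of $C_d$, and $p,q$ for the source and target of its top cell; so $p=f$ and $q=g$ when $d=2$. The theorem has two consequences which we shall use repeatedly:
\begin{itemize}
\item $LC_d$ has exactly one $d$-cell from $p$ to $q$, and none from $q$ to $p$;
\item $L\partial C_d\to LC_d$ is bijective on cells of dimension less than $d$.
\end{itemize}

\section{Rotations and reflections}

In a gaunt object of $\AC_n$, adjoints, units and counits are unique, since any two choices differ by an invertible 2-cell. Taking right adjoints twice, and mates twice, therefore defines a strict automorphism $\rho$. It is the identity on objects, and it commutes with every functor between gaunt objects.

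\begin{proposition}\label{prop:loops}
The group of natural automorphisms of the identity functor of $\AC_n$ is discrete and infinite cyclic. It has a generator which restricts to $\rho$ on the objects $L\theta$.
\end{proposition}

\proof
This is the automorphism group of the functor $L:\Theta_n\to\AC_n$. By Theorem~\ref{thm:free} that functor has gaunt values. So the group is discrete, and it contains $\rho$, which has infinite order because $\rho^j(f)=f^{2j}$.

Let $\varphi$ be any element. By naturality with respect to maps out of $1$, it fixes all objects. Its component at $L[1]$ must send $f$ to an indecomposable word with the same ends, hence to some $f^{2j}$. After multiplying by $\rho^{-j}$, we may suppose that it fixes $f$. If $\varphi$ is the identity on $LC_{d-1}$, then by naturality it fixes $p$ and $q$ in $LC_d$, and so it fixes the unique $d$-cell between them. Thus it is the identity on every $LC_d$, and by naturality on every $L\theta$.
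\endproof

We write $\rho$ for this generator too. The identity component of $\Aut(\AC_n)$ has classifying space $K(\Z,2)$, and so is the group $SO(2)$.

The reversals of cells preserve $\AC_n$. Those in dimensions $2,\dots,n$ give a homomorphism $O(1)^{n-1}\to\Aut(\AC_n)$.

\begin{proposition}\label{prop:reflections}
This homomorphism is injective on components. Reversal of 2-cells conjugates $\rho$ to $\rho^{-1}$, and the other reversals commute with $\rho$.
\end{proposition}

\proof
Reversing 2-cells exchanges left and right adjoints, while reversing higher cells does not. This proves the second assertion.

Suppose that a non-trivial composite of reversals were naturally isomorphic to the identity, and let $d$ be the least dimension reversed. As in the previous proof, we may adjust the isomorphism by a power of $\rho$ so that it fixes $f$. It then fixes the top cell of $LC_e$ for every $e<d$, and hence fixes $p$ and $q$ in $LC_d$. The image of the top cell of $LC_d$ is then a $d$-cell from $q$ to $p$ in $LC_d$. There is no such cell.
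\endproof

\section{Rigidity}\label{sect:rigidity}

In this section we show that there are no further symmetries. Let $\Phi$ be an autoequivalence of $\AC_n$. It preserves colimits and the terminal object, so $C$ and $\Phi C$ have the same space of objects. It also preserves the 0-truncated objects, which are the gaunt ones.

We compare $\Phi L$ with $L$ on $\Theta_d$, by induction on $d$. The first step adapts an idea from \cite{BSP}: one looks for the cells among the retracts of a generator.

\begin{proposition}\label{prop:one}
There is a natural isomorphism $\Phi L\cong L$ on $\Theta_1$.
\end{proposition}

\proof
Observe first that if a map from a gaunt object of $\AC_n$ to $L[1]$ has a letter in its image, then it has a section. Indeed, by taking adjoints we find a 1-cell mapping to $f$, and this 1-cell defines the section.

The words of length other than $1$ are closed under composition and adjoints. So they span a proper, locally full subobject of $L[1]$. The functor $\Map(LC_n,-)$ reflects equivalences, and hence so does $\Map(\Phi LC_n,-)$. Thus some map $\Phi LC_n\to L[1]$ fails to factor through this subobject, and therefore has a section. It follows that $K=\Phi^{-1}L[1]$ is a retract of $LC_n$.

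As $K$ has two objects, the corresponding idempotent $e$ of $LC_n$ fixes both objects. So it sends every letter to a non-empty word. Comparing lengths in $e(e(f))=e(f)$, we see that $e$ sends each letter of $e(f)$ to a single letter. Thus $K$ contains a letter, and its composite with the collapse $LC_n\to L[1]$ has a section. Applying $\Phi$, we find that $\Phi L[1]$ is a retract of $L[1]$ with two objects. By the same length argument, the corresponding idempotent sends $f$ to some $f^{2j}$, and idempotence forces $j=0$. So $\Phi L[1]\cong L[1]$.

The automorphism $f\mapsto f^1$ of $L[1]$ exchanges its objects, so we can choose this isomorphism to respect the two maps from $1$. Gluing now gives isomorphisms $\Phi L[m]\cong L[m]$. They respect the inclusions of the generating edges, and hence the maps which collapse edges.

It remains to check naturality for the map $[1]\to[m]$ picking out the long edge. Its image under $\Phi L$ is a word from $0$ to $m$. Collapsing all edges but the $i$th must turn this word into the $i$th generator. So the word has exactly one letter of each type, of level $0$, and is the long edge.
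\endproof

Now let $2\le d\le n$, and suppose given an isomorphism $\Phi L\cong L$ on $\Theta_{d-1}$. It extends by colimits to all of $\Cat_{d-1}$. It also identifies the cells of $C$ and $\Phi C$ in dimensions below $d$, naturally in $C$. Put
$$G=\Phi LC_d.$$
This is a gaunt $n$-category under $L\partial C_d$, having the same cells as $L\partial C_d$ in dimensions below $d$. For parallel $(d-1)$-cells, write $\gamma\le\gamma'$ if $G$ has a $d$-cell from $\gamma$ to $\gamma'$.

We want to show that $p$ and $q$ are comparable. The difficulty is that the $d$-cells of $G$ might all involve many strands at once. We separate the strands by whiskering with free 1-cells.

Let $u:0\to1$ and $v:2\to3$ be the outer generators of $[3](1,C_{d-1},1)$. Whiskering by $u$ and $v$ defines a map $C_d\to[3](1,C_{d-1},1)$. Applying $\Phi L$ gives a map from $G$ to the colimit $H$ of
$$L[1]\longleftarrow 1\longrightarrow G\longleftarrow 1\longrightarrow L[1].$$
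On cells of dimension less than $d$ this map is the operation $\gamma\mapsto\tilde\gamma$, which flanks every strand by a $u$-strand on one side and a $v$-strand on the other. On a letter $c^j$ it gives $u^jc^jv^j$ if $j$ is even, and $v^jc^ju^j$ if $j$ is odd.

Take the $(d-1)$-category underlying $L[3](1,\partial C_{d-1},1)$. Give its parallel $(d-1)$-cells the least preorder which is compatible with composition, and which relates the source to the target of each $d$-cell of $G$ or of either copy of $L[1]$. The result is a strict $d$-category with adjoints for 1-cells, and it receives a map from $H$. Consequently:
\begin{quotation}
\noindent $(*)$ If $\gamma\le\gamma'$, then $\tilde\gamma'$ is obtained from $\tilde\gamma$ by finitely many replacements. Each replaces, within a composite, the source of a $d$-cell of $G$ or of a copy of $L[1]$ by its target.
\end{quotation}

We also need a way to get back to $G$. Consider a string diagram whose $u$- and $v$-strands carry only units and counits, and whose remaining part consists of $f$- and $g$-strands and boxes labelled by cells of $G$. The $u$- and $v$-strands form no closed loops, so they cut the square into discs. Call a disc a {\em chamber} if its regions are labelled by the objects $1$ and $2$, rather than by $0$ or $3$. Every box lies in one chamber. Erasing everything outside a chamber leaves a diagram in $G$: each component of the complement meets the chamber along a single arc, and can be absorbed into the adjacent region.

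\begin{lemma}\label{lem:comparable}
Either $p\le q$ or $q\le p$.
\end{lemma}

\proof
{\em The case $d=2$.} Define the degree of a word additively, by $\deg f^j=0$ and $\deg g^j=(-1)^j$. This is the functor from $L\partial C_2$ to the groupoid $B\Z$ induced by $f\mapsto0$ and $g\mapsto1$. It does not extend to $LC_2$. Since $\Phi L\cong L$ on $\Cat_1$, it does not extend to $G$ either. So $G$ has a 2-cell between words of different degrees. Taking a mate, we get a word $w$ of non-zero degree with a 2-cell from the empty word to $w$. Choose a shortest such word,
$$w=c_1^{j_1}\cdots c_r^{j_r}.$$

By $(*)$ there is a string diagram, of the kind just described, from the empty word to $\tilde w$. Its chambers partition $w$ into subwords, and each subword receives a 2-cell of $G$ from the empty word. One of them has non-zero degree. By minimality, all the letters of $w$ lie in one chamber.

Between $c_i^{j_i}$ and $c_{i+1}^{j_{i+1}}$ in $\tilde w$ there are exactly two letters, of levels $j_i$ and $j_{i+1}$. They must be joined to each other, since otherwise the arc ending at one of them would separate $c_i^{j_i}$ from $c_{i+1}^{j_{i+1}}$. The arc joining them is a unit arc, so $j_{i+1}=j_i+1$. The only $u$- or $v$-letters left are the first and last letters of $\tilde w$. These must also be joined, so $j_r=j_1+1$. Hence $r=2$.

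As its degree is non-zero, $w$ is $f^jg^{j+1}$ or $g^jf^{j+1}$ for some $j$. Taking mates gives a 2-cell between $f$ and $g$.

{\em The case $d\geq3$.} Here $L\partial C_d$ is a $(d-1)$-category. If every $d$-cell of $G$ were an endomorphism, then collapsing all cells of dimension at least $d$ would give a retraction of $L\partial C_d\to G$. This is impossible, as $L\partial C_d\to LC_d$ has no retraction. So there are distinct cells with $\gamma\le\gamma'$.

The copies of $L[1]$ have no non-identity $d$-cells, so each non-trivial replacement in $(*)$ uses a cell of $G$. It takes place in a box within one chamber, and leaves the $u$- and $v$-arcs unchanged. Erasing the other chambers turns it into a replacement within a composite in $G$. (Composition along cells of dimension at least $2$ is performed arc by arc, and so commutes with erasing.) Thus $\tilde\gamma$ and $\tilde\gamma'$ have the same chambers, and their restrictions to each chamber are related by $\le$.

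But each chamber of $\tilde\gamma$ contains just one arc of $\gamma$, and likewise for $\gamma'$. So $\gamma$ and $\gamma'$ have the same matching, and corresponding arcs are related by $\le$. On some arc the labels differ. Being parallel, they are $p$ and $q$ in some order. Taking mates turns this arc into a through arc of level $0$, and gives the result.
\endproof

\begin{proposition}\label{prop:step}
After composing $\Phi$ with the reversal of $d$-cells if necessary, the isomorphism $\Phi L\cong L$ extends from $\Theta_{d-1}$ to $\Theta_d$.
\end{proposition}

\proof
The reversal commutes with $L$ and fixes $\Theta_{d-1}$. So by the lemma we may suppose that $p\le q$. This gives a map $i:LC_d\to G$ under $L\partial C_d$.

Apply the lemma to $\Phi^{-1}$, and then apply $\Phi$ to the resulting map. This gives $r:G\to LC_d$, which on $L\partial C_d$ either fixes or exchanges $p$ and $q$. It cannot exchange them, for then $ri$ would produce a $d$-cell from $q$ to $p$ in $LC_d$. Now $LC_d$ has just one endomorphism under $L\partial C_d$, and so the same is true of $G$. Hence $i$ and $r$ are mutually inverse.

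Gluing cells gives an isomorphism $\Phi L\theta\cong L\theta$ for each $\theta\in\Theta_d$. It agrees with the given isomorphism on the generating cells of dimension less than $d$, and hence on their composites. For a map $\theta'\to\theta$, the two composites in the naturality square therefore agree on the cells of $\theta'$ of dimension less than $d$. They send a $d$-cell of $\theta'$ to $d$-cells of $L\theta$ with the same boundary, and this boundary lies in $\theta$. These cells are equal, since $\theta\to L\theta$ is locally fully faithful and $\theta$ has at most one $d$-cell with that boundary.
\endproof

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For $1\le k<n$ there is an equivalence of groups
$$\Aut(\AC_n^k)\simeq O(1)^{k-1}\times O(2)\times O(1)^{n-k-1}.$$
The generating loop acts by taking double right adjoints of $k$-cells. In particular, the $\infty$-category of $(\infty,2)$-categories with adjoints has automorphism group $O(2)$.
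\end{theorem}

\proof
Let $k=1$. By Propositions~\ref{prop:one} and~\ref{prop:step}, any autoequivalence can be composed with reversals in dimensions $2,\dots,n$ so that $\Phi L\cong L$ on $\Theta_n$. It is then equivalent to the identity. With Proposition~\ref{prop:reflections}, this shows that $O(1)^{n-1}\to\Aut(\AC_n)$ is bijective on components.

By Proposition~\ref{prop:loops}, the classifying space of $\Aut(\AC_n)$ is therefore a $K(\Z,2)$-fibration over $BO(1)^{n-1}$ with a section. Such a fibration is determined by the action on $\Z$. This action was found in Proposition~\ref{prop:reflections}, and is the one belonging to $O(2)\times O(1)^{n-2}$.

For larger $k$, put $\V=\AC_n^k$ and $\V'=\AC_{n+1}^{k+1}$, so that $\V'$ consists of the $\infty$-categories enriched in $\V$. Suppose inductively that the objects $L\theta$ of $\V$ are gaunt. Then so are those of $\V'$, since
$$L[m](\theta_1,\dots,\theta_m)=[m](L\theta_1,\dots,L\theta_m).$$
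Opposites and change of base give a homomorphism $O(1)\times\Aut(\V)\to\Aut(\V')$. It suffices to show that this is an equivalence.

The poset $[1]$ can be recognized in $\V'$. It is the only gaunt object with two objects, other than $1\sqcup1$, such that maps into it are determined by their effect on objects. So an autoequivalence $\Phi$ preserves $[1]$, and either fixes or exchanges its two objects. Taking opposites exchanges them. If $\Phi$ fixes them, it acts on the objects over $[1]$ with terminal fibres. These are the suspensions $\Sigma Y$, and they form a copy of $\V$. We obtain a homomorphism from the group of such $\Phi$ to $\Aut(\V)$, which is a retraction of change of base. We show that it is injective on homotopy groups.

Suppose that $\Phi$ induces the identity on $\V$. By gluing, it fixes each gaunt object $[m](Y_1,\dots,Y_m)$, together with the inclusions of the $\Sigma Y_i$ and the collapses onto them. A map between two such objects is determined by its effect on objects and its composites with these inclusions and collapses. For a map coming from $\Theta_{n+1}$, each composite is constant or a suspension, and so is fixed by $\Phi$. Thus $\Phi L\cong L$ on $\Theta_{n+1}$, and $\Phi$ is equivalent to the identity.

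Finally, the natural automorphisms of the identity of $\V'$ form a discrete group, as the $L\theta$ are gaunt. Each is determined by its components at suspensions. So the retraction is injective on $\pi_1$, and there are no higher homotopy groups.
\endproof

\section{Applications}

\subsection{Pivotal structures}

The action of $SO(2)$ on $\AC_2$ fixes the terminal object in a unique way, and hence fixes each set $S$, regarded as a sum of copies of $1$. So it induces an action on $S/\AC_2$. A bicategory $B$ with adjoints, with object set $S$, determines an object $S\to B$ of this $\infty$-category.

Maps in $\Cat_2$ between bicategories form the usual 2-groupoid of homomorphisms, pseudonatural equivalences and invertible modifications \cite{Campbell}. Working under $S$ trivializes the object parts of the homomorphisms and the components of the transformations. The automorphism space of $S\to B$ is therefore the groupoid of identity-on-objects biequivalences and invertible icons; compare \cite{Icons,LP}. Naturality with respect to the maps $L\theta\to B$ shows that $\rho_B$ is the usual double-adjoint homomorphism, with its usual constraints.

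A homotopy fixed point structure on $S\to B$ is a based section of a fibration over $BSO(2)=\mathbb{CP}^\infty$. Its fibre is the classifying space of this automorphism group, and so is a 2-type. Extending the section over the 2-cell amounts to choosing a path from the identity to $\rho_B$. The other cells of $\mathbb{CP}^\infty$ have dimension at least $4$, so the space of extensions over them is contractible. We have proved:

\begin{theorem}
For a bicategory $B$ with adjoints, the space of $SO(2)$-fixed point structures on $S\to B$ is equivalent to the set of invertible icons from the identity to the double-adjoint homomorphism; that is, to the set of pivotal structures on $B$.
\end{theorem}

\subsection{Monoidal categories}

A monoidal $(\infty,n-1)$-category is the same as an essentially surjective map $1\to C$ in $\Cat_n$ \cite{GH}. Its objects have left and right duals just when $C$ lies in $\AC_n$. Autoequivalences preserve the terminal object and the essentially surjective maps. So $O(2)$ acts on the $\infty$-category of rigid monoidal $(\infty,n-1)$-categories, for every $n\geq2$, and the generating loop is the double dual.

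One can therefore define a pivotal monoidal $(\infty,n-1)$-category to be a homotopy fixed point for $SO(2)$, without appeal to the cobordism hypothesis. For an ordinary monoidal category, icons are monoidal natural transformations \cite{Icons}, so the previous theorem recovers the usual notion.

\subsection{Adjoints in all dimensions}

The action of a connected group preserves every replete full subcategory. So the $(\infty,n)$-categories with adjoints in all dimensions below $n$ inherit $n-1$ circle actions, one for each $k$. Under the conjectured action of $O(n)$, these should be the rotations in the planes of consecutive coordinates.

Our method does not determine the relations between them. It depends on the free objects $L\theta$ being gaunt, which forces the automorphism group to be a 1-type. Since $O(3)$ is not a 1-type, the conjecture itself predicts that this fails once two consecutive dimensions have adjoints.

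\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis. The tangle hypothesis: dimension 1. Preprint, 2024.

\bibitem{BSP} C. Barwick and C. Schommer-Pries. On the unicity of the theory of higher categories. {\em J. Amer. Math. Soc.} 34 (2021), 1011--1058.

\bibitem{Bergner} J. Bergner. A model category structure on the category of simplicial categories. {\em Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{Brown} K. S. Brown. The geometry of rewriting systems. In {\em Algorithms and Classification in Combinatorial Group Theory}, Springer, 1992.

\bibitem{Campbell} A. Campbell. A homotopy coherent cellular nerve for bicategories. {\em Adv. Math.} 368 (2020).

\bibitem{DPP} R. Dawson, R. Par\'e and D. Pronk. Adjoining adjoints. {\em Adv. Math.} 178 (2003).

\bibitem{DV} A. Delpeuch and J. Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. {\em Log. Methods Comput. Sci.} 18(1) (2022).

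\bibitem{Dagger} G. Ferrer, B. Hungar, T. Johnson-Freyd, C. Krulewski, L. M\"uller, Nivedita, D. Penneys, D. Reutter, C. Scheimbauer, L. Stehouwer and C. Vuppulury. Dagger $n$-categories. arXiv:2403.01651.

\bibitem{GH} D. Gepner and R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. {\em Adv. Math.} 279 (2015).

\bibitem{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten. Lax monoidal adjunctions, two-variable fibrations and the calculus of mates. {\em Proc. London Math. Soc.} 127 (2023).

\bibitem{JFS} T. Johnson-Freyd and C. Scheimbauer. (Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories. {\em Adv. Math.} 307 (2017).

\bibitem{JS} A. Joyal and R. Street. Planar diagrams and tensor algebra. Manuscript, 1988.

\bibitem{KL} G. M. Kelly and M. L. Laplaza. Coherence for compact closed categories. {\em J. Pure Appl. Algebra} 19 (1980).

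\bibitem{Icons} S. Lack. Icons. {\em Appl. Categ. Structures} 18 (2010). arXiv:0711.4657.

\bibitem{LP} S. Lack and S. Paoli. 2-nerves for bicategories. {\em K-Theory} 38 (2008).

\bibitem{HTT} J. Lurie. {\em Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{LurieG} J. Lurie. $(\infty,2)$-categories and the Goodwillie calculus I. arXiv:0905.0462.

\bibitem{LurieTFT} J. Lurie. On the classification of topological field theories. In {\em Current Developments in Mathematics 2008}, International Press, 2009.

\bibitem{PL} A. Preller and J. Lambek. Free compact 2-categories. {\em Math. Structures Comput. Sci.} 17 (2007).

\bibitem{Rezk} C. Rezk. A cartesian presentation of weak $n$-categories. {\em Geom. Topol.} 14 (2010).

\bibitem{RV} E. Riehl and D. Verity. Homotopy coherent adjunctions and the formal theory of monads. {\em Adv. Math.} 286 (2016).

\bibitem{RR} L. Riva and M. Rovelli. Zigzags and free adjunctions. Preprint, 2025.

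\bibitem{SS} S. Schanuel and R. Street. The free adjunction. {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 27 (1986).

\bibitem{Toen} B. To\"en. Vers une axiomatisation de la th\'eorie des cat\'egories sup\'erieures. {\em K-Theory} 34 (2005), 233--263.

\bibitem{Ziem} K. Ziemia\'nski. Spaces of directed paths on pre-cubical sets II. {\em J. Appl. Comput. Topol.} 4 (2020).

\end{thebibliography}

\end{document}
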